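# Sampling Keisler measures: a sharp local approximation theorem for arbitrary formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gannon proved that a definable and finitely satisfiable local measure for an NIP formula is finitely approximable. We replace this by a two-sided estimate, with optimal constants, for the error made by a random sample. The estimate holds for every formula and every finitely satisfiable measure. For NIP formulas it gives the full frequency interpretation property, at the optimal rate. In an arbitrary theory it shows that a global measure is generically stable if and only if it is definable, finitely satisfiable and generically NIP. We also show that simplicity cannot replace NIP, and we construct a definable and finitely satisfiable measure that does not commute with itself.

## 1. Introduction

Let $T$ be a complete $\mathcal L$-theory, $\mathcal U$ a monster model, and $M\prec\mathcal U$ a small model. A *$\varphi$-measure* is a finitely additive probability measure on the algebra generated by the sets $\varphi(x,b)$, $b\in\mathcal U^y$. Let $\Delta_\varphi$ be the set of Boolean combinations $\theta(x;\bar y)$ of the formulas $\varphi(x;y_i)$.

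We use the standard abbreviations for a measure $\mu$, all over $M$.

- **dfs:** $\mu$ is definable over $M$ and finitely satisfiable in $M$.
- **fam:** for each formula $\theta$, the error $\sup_b|\mathrm{Av}(\bar a)(\theta(x,b))-\mu(\theta(x,b))|$ can be made arbitrarily small with $\bar a$ from $M$.
- **fim** (for global $\mu$): $\mu$ is definable, and for each $\theta$ there are $\mathcal L(M)$-formulas $\chi_n(x_1,\dots,x_n)$ with $\mu^{(n)}(\chi_n)\to1$ on which this error tends uniformly to $0$. Here $\mu^{(n)}$ is the Morley power.

For $\varphi$-measures, definability and fam refer to all $\theta\in\Delta_\varphi$. The implications fim $\Rightarrow$ fam $\Rightarrow$ dfs always hold [G1, CG].

### Previous results

Hrushovski, Pillay and Simon [HPS] proved that the three notions coincide in NIP theories. The main theorem of Gannon [G1] localizes part of this: *if $\varphi$ is NIP, then a $\varphi$-measure is dfs if and only if it is fam.* The closest later results are the following.

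- In any theory, fam is equivalent to definability together with sequential approximability [G2].
- NIP formulas are characterized by the existence of tame extensions of local measures [CGH2].
- Fim is equivalent to self-averaging, and to generic stability in the randomization. It is now the accepted meaning of "generically stable" [CGH3].
- Khanaki [K1, §5] obtains fim from a local form of NIP, for global dfs measures that are also "dependent". This extra hypothesis makes the Morley powers symmetric.
- A dfs *type* with a convergent Morley sequence is generically stable (Khanaki; see [K2, §2.1]). The Morley sequence of a fim measure almost surely does not witness the independence property [GH].
- Conant and Gannon [CG] found *local* dfs types that are not fam in simple theories. They also found fam types that are not fim in theories with $\mathrm{TP}_2$, and suggested that fam and fim might agree in simple or $\mathrm{NTP}_2$ theories. The first complete dfs type that is not fam appears in [CGH1], which leaves open whether dfs measures commute.

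### New results

A *mean* on a set is a finitely additive probability measure on all of its subsets. A mean $m$ on $M^x$ *induces* the global measure $\psi\mapsto m(\psi(M))$, and by restriction a $\varphi$-measure. Every global or local measure $\mu$ that is finitely satisfiable in $M$ arises in this way. Indeed, $\psi(M)\mapsto\mu(\psi)$ is then well defined, and it extends to a mean by Hahn–Banach.

We sample from $m$ by iterated integration, with $a_n$ integrated first:
$$\mathbb E\,G=m^n(G)=\int\cdots\int G(a_1,\dots,a_n)\,dm(a_n)\cdots dm(a_1).$$
When the induced global measure is definable, this computes its Morley powers (Lemma 6.1).

Fix any formula $\varphi(x;y)$ and any mean $m$ on $M^x$, inducing $\mu$. Define $F:S_y(M)\to[0,1]$ by $F(\mathrm{tp}(b/M))=\mu(\varphi(x,b))$. We compare three quantities.

**The sampling error** is $e_n=\mathbb E D_n$, where
$$D_n(\bar a)=\sup_{b\in\mathcal U^y}\big|\mathrm{Av}(\bar a)(\varphi(x,b))-\mu(\varphi(x,b))\big|.$$

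**The definability defect** is
$$\delta=\sup_{q}\ \inf_{U\ni q\text{ open}}\ \sup_{q'\in U}|F(q')-F(q)|.$$
It vanishes exactly when $F$ is continuous.

**The shattered mass** is defined as follows. Let $N(\bar a)$ be the number of truth patterns $(\varphi(a_i,b))_{i\le n}$ as $b$ varies, and let $\mathrm{Sh}_n=\{\bar a:N(\bar a)=2^n\}$. Call a finitely additive measure $\nu$ on all subsets of $M^x$ *shattered* if, for every $n\ge1$, the iterated product $\nu^n$ vanishes on the complement of $\mathrm{Sh}_n$. Put
$$\rho=\rho_\varphi(m)=\sup\{\nu(M^x):0\le\nu\le m,\ \nu\text{ shattered}\}.$$
If $\varphi$ is NIP, then some $\mathrm{Sh}_n$ is empty, so $\rho=0$.

**Theorem 1.** *For every formula $\varphi$ and every mean $m$, the following hold.*

*(a) The limit $e=\lim e_n$ exists, and*
$$\max(\delta,\rho/2)\ \le\ e\ \le\ \delta+2\rho .$$

*(b) If $\varphi$ has VC-dimension at most $d$, where $d\geq1$, then for every $n$*
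$$\delta\ \le\ e_n\ \le\ \delta+C\sqrt{d/n},$$
*where $C$ is an absolute constant.*

*(c) $\frac1n\mathbb E\log_2N(a_1,\dots,a_n)\to\rho$.*

*(d) $m^n(|D_n-e_n|\ge t)\le2\exp(-2nt^2)$ for all $t>0$.*

*The constants $1/2$ and $2$ in (a) are optimal.*

The rate in (b) is the classical one, which is already optimal for finitely supported measures.

Say that a $\varphi$-measure is *fim via $m$* if it is induced by $m$ and, for every $\theta\in\Delta_\varphi$, there are formulas $\chi_n$ as in the definition of fim, with $m^n$ in place of $\mu^{(n)}$.

**Corollary 2.** *Let $\varphi$ be any formula. A $\varphi$-measure induced by $m$ is fim via $m$ if and only if it is definable over $M$ and $\rho_\varphi(m)=0$. In particular, if $\varphi$ is NIP, then a dfs $\varphi$-measure is fim via every mean that induces it.*

This contains Gannon's theorem. It strengthens the conclusion from fam to fim, and it weakens NIP to a condition that is also necessary.

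For a Borel set $B\subseteq S_x(M)$, let $B^n$ be the set of types in $S_{x_1\dots x_n}(M)$ whose restriction to each $x_i$ lies in $B$. Call an $M$-definable global measure $\mu$ *generically NIP* over $M$ if, for every $\varphi$ and every Borel $B$ with $\mu(B)>0$, there is $n$ with
$$\mu^{(n)}(B^n\setminus\mathrm{Sh}_n)>0.$$
Here $\mathrm{Sh}_n$ is read as a first-order formula. This condition differs from dependence in the sense of [K1], which holds for every type.

**Corollary 3.** *In any theory, a global measure is fim over $M$ if and only if it is dfs and generically NIP over $M$.*

The last hypothesis cannot be dropped, even in very tame simple theories.

**Theorem 4.** *Each of the following exists in some countable supersimple theory of SU-rank $1$:*

1. *a complete global type that is fam but not fim;*
2. *a complete global type that is dfs but not fam over any model;*
3. *a global dfs measure $\mu$ with $\mu_x\otimes\mu_y\ne\mu_y\otimes\mu_x$.*

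This answers negatively the two questions from [CG] and [CGH1] mentioned above.

### Method and credit

The countably additive prototypes of Theorem 1 are the Glivenko–Cantelli criteria of Vapnik–Chervonenkis and Talagrand [VC, T]. Their proofs use Fubini's theorem and exchangeability. Both fail for $m^n$, and Theorem 4(3) shows that they can fail even for global dfs measures.

We bound the failure of Fubini by $\delta+\rho$ (Lemma 4.1), and then symmetrize without permuting any variables (Lemma 4.2). The first step adapts the argument that the Bourgain property implies Pettis integrability [RS]. The second is modelled on the Brunel–Sucheston argument for unconditionality of spreading models. The potential function in §3 is related to that of [GHMS], and the counting in Lemma 3.4 follows the container method of Kleitman and Winston.

## 2. Iterated means

In §§2–5 we need only a set $X$, a nonempty Stone space $K$, continuous functions $f_a:K\to\{0,1\}$ for $a\in X$, and a mean $m$ on $X$. In the application, $X=M^x$, $K=S_y(M)$, and $f_a$ is the indicator of $\varphi(a,y)$. Thus
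$$F(q)=\int f_a(q)\,dm(a),\qquad D_n(\bar a)=\Big\|\frac1n\sum_i f_{a_i}-F\Big\|,$$
where $\|\cdot\|$ is the supremum norm.

A *charge* on a set is a positive linear functional on its bounded real functions. We identify it with a finitely additive measure. Iterated products of charges are positive and multilinear. In particular, $\|\nu^n-\nu'^n\|\le n\|\nu-\nu'\|$ in the dual norm, for charges of mass at most $1$. Under $m^n$, any $k$ coordinates taken in increasing order have law $m^k$.

A *martingale sum of width $c$* is a sum $S=\sum_{i\le n}\xi_i(a_1,\dots,a_i)$ with the following property: for fixed $a_1,\dots,a_{i-1}$, the function $\xi_i$ of $a_i$ has $m$-integral $0$ and takes values in an interval of length $c$.

**Lemma 2.1.** *Such a sum satisfies $\mathbb E\exp(tS)\le\exp(nc^2t^2/8)$ for all real $t$. If $S_1,\dots,S_r$ are martingale sums of width $1$, then*
$$\mathbb E\max_j|S_j|\le\sqrt{n\log(2r)/2}.$$

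*Proof.* By the Riesz theorem, a bounded function has an ordinary Borel distribution under a mean. So Hoeffding's lemma and Jensen's inequality hold for means. Applying Hoeffding's lemma successively to $a_n,\dots,a_1$ gives the first bound. Jensen's inequality then gives $\exp(t\,\mathbb E\max_j|S_j|)\le2r\exp(nt^2/8)$. Optimize over $t>0$. ∎

## 3. A potential function

**Lemma 3.1.** *For every $\varepsilon>0$ there are $k\ge1$ and $\eta>0$ such that every $L\subseteq X$ with $m^k(L^k\setminus\mathrm{Sh}_k)\le\eta$ satisfies $m(L)<\rho+\varepsilon$.*

*Proof.* Suppose not, and put $c=\rho+\varepsilon$. For each $k$ choose $L_k$ with $m(L_k)\ge c$ and $m^k(L_k^k\setminus\mathrm{Sh}_k)\le c^k/k$. Initial segments of shattered tuples are shattered, so
$$m^j(L_k^j\setminus\mathrm{Sh}_j)\le1/k\qquad(j\le k).\tag{1}$$

Let $H_j$ be the Hilbert space obtained from $\ell^\infty(X^j)$ with the form $\langle G,G'\rangle=m^j(GG')$, and let $H=H_1$. Along a subsequence, $1_{L_k}$ converges weakly to some $u\in H$. Then $\nu(g)=\langle u,g\rangle$ defines a charge with $\nu\le m$ and $\nu(X)\ge c$. We show that $\nu$ is shattered, which contradicts $c>\rho$.

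Fix $j$, and let $W$ be the indicator of $X^j\setminus\mathrm{Sh}_j$. Since $m^j(\prod_i g_i(a_i))=\prod_i m(g_i)$, the Hilbert tensor power $H^{\otimes j}$ embeds isometrically in $H_j$. The bounded sequence $1_{L_k}^{\otimes j}$ converges weakly to $u^{\otimes j}$ in $H^{\otimes j}$, as one checks on elementary tensors. Hence it also converges weakly in $H_j$. By (1), $\langle u^{\otimes j},W\rangle=0$.

By Mazur's lemma, $u$ is a norm limit of functions $v:X\to[0,1]$. For these,
$$\langle v^{\otimes j},W\rangle=(vm)^j(W)\quad\text{and}\quad\|vm-\nu\|\le\|v-u\|_H.$$
Passing to the limit gives $\nu^j(W)=0$. ∎

For $Z\subseteq K$ and $i\in\{0,1\}$, write $Z_{a,i}=\{q\in Z:f_a(q)=i\}$.

**Lemma 3.2.** *For every $\varepsilon>0$ there are an integer $\beta$ and a function $\Phi:\mathcal P(K)\to[0,\beta]$ such that, for every nonempty $Z\subseteq K$, the set*
$$L(Z)=\{a:\Phi(Z_{a,i})>\Phi(Z)-1\text{ for both }i=0,1\}$$
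*satisfies $m(L(Z))<\rho+\varepsilon$.*

*Proof.* Take $k,\eta$ from Lemma 3.1 and put $\gamma=\eta/2^{k+1}$. Let $N_Z(\bar a)$ be the number of patterns $(f_{a_i}(q))_i$ with $q\in Z$. For the empty tuple this is $1$ if $Z\neq\emptyset$, and $0$ otherwise. Define the bounded function
$$\Phi(Z)=\gamma^{-1}\sum_{j=0}^{k-1}m^j(N_Z).$$

Fix $Z\ne\emptyset$ and put $L=L(Z)$. The function $N_Z-N_{Z_{a,i}}$ is nonnegative on each $X^j$. So for $a\in L$ and $j<k$, its $m^j$-integral is less than $\gamma$.

Put $w_j=m^j\big(1_{L^j}\,(2^j-N_Z)\big)$, so that $w_0=0$. For $\bar b\in X^j$ we have $N_Z(a,\bar b)=N_{Z_{a,0}}(\bar b)+N_{Z_{a,1}}(\bar b)$. Therefore
$$2^{j+1}-N_Z(a,\bar b)=2\big(2^j-N_Z(\bar b)\big)+\sum_{i=0,1}\big(N_Z(\bar b)-N_{Z_{a,i}}(\bar b)\big).$$
Integrate first over $\bar b\in L^j$ and then over $a\in L$. This gives $w_{j+1}\le2w_j+2\gamma$ for $j<k$. Hence $m^k(L^k\setminus\mathrm{Sh}_k)\le w_k\le\eta$, and Lemma 3.1 applies. ∎

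**Lemma 3.3.** *For every nonempty $Z\subseteq K$ and every $\varepsilon>0$, there is a clopen set $U$ meeting $Z$ such that*
$$m\{a:f_a\text{ is not constant on }U\cap Z\}<\rho+\varepsilon.$$

*Proof.* Among the clopen sets meeting $Z$, choose $U$ such that $\Phi(U\cap Z)$ exceeds the infimum by less than $1$. If $f_a$ is not constant on $U\cap Z$, then both sets $(U\cap Z)_{a,i}$ are nonempty intersections of $Z$ with a clopen set. So $a\in L(U\cap Z)$. ∎

For $I\subseteq[2n]$ with $|I|=n$, put $A_I=\frac1n\sum_{i\in I}f_{a_i}$.

**Lemma 3.4.** *We have*
$$\limsup_n\tfrac1n\mathbb E\log_2N(a_1,\dots,a_n)\le\rho\quad\text{and}\quad\limsup_n\mathbb E\|A_{\rm odd}-A_{\rm even}\|\le\rho.$$

*Proof.* Fix $\varepsilon>0$ and use the notation of Lemma 3.2. For $Z\neq\emptyset$ and $a\notin L(Z)$, choose a "prediction" $\pi_Z(a)\in\{0,1\}$ with
$$\Phi(Z_{a,1-\pi_Z(a)})\le\Phi(Z)-1.$$
Set $\pi_Z=0$ on $L(Z)$. Also set $L(\emptyset)=\emptyset$ and $\pi_\emptyset=0$.

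Given $\bar a\in X^n$ and $J\subseteq[n]$ with $|J|\le\beta$, define $Z_1^J=K$ and
$$Z^J_{i+1}=\begin{cases}Z_i^J&\text{if }i\notin J,\\ \{q\in Z_i^J:f_{a_i}(q)\ne\pi_{Z_i^J}(a_i)\}&\text{if }i\in J.\end{cases}$$
There are at most $(n+1)^\beta$ such sets $J$. For fixed $J$, the set $Z_i^J$ depends only on $a_1,\dots,a_{i-1}$. So do the $\{0,1\}$-valued functions
$$l_i^J=\pi_{Z_i^J},\qquad u_i^J=l_i^J+1_{L(Z_i^J)}$$
on $X$. They satisfy $m(u_i^J)-m(l_i^J)<\rho+\varepsilon$.

To each $\bar a$ and each $q\in K$ we associate a set $J$ recursively: put $i$ in $J$ exactly when $a_i\notin L(Z_i^J)$ and $f_{a_i}(q)\ne\pi_{Z_i^J}(a_i)$. Then $q$ lies in every $Z_i^J$. Each $i\in J$ lowers $\Phi$ by at least $1$, so $|J|\le\beta$. By construction,
$$l_i^J(a_i)\le f_{a_i}(q)\le u_i^J(a_i)\qquad(i\notin J).\tag{2}$$

Given $\bar a$, the set $J$ associated to $q$ determines $f_{a_i}(q)$ whenever $a_i\notin L(Z_i^J)$. Hence
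$$\log_2N(\bar a)\le\beta\log_2(n+1)+\max_J\sum_i1_{L(Z_i^J)}(a_i).$$
Subtracting $m(L(Z_i^J))$ from each summand leaves a martingale sum of width $1$. By Lemma 2.1, the expectation of the right side is at most $n(\rho+\varepsilon)+O_\beta(\sqrt{n\log n})$. This proves the first claim.

For the second claim, use tuples of length $2n$. By (2), for the set $J$ associated to $q$,
$$n(A_{\rm odd}-A_{\rm even})(q)\le\beta+\sum_{i=1}^n\big(u^J_{2i-1}(a_{2i-1})-l^J_{2i}(a_{2i})\big).$$
The sum on the right equals
$$S_J+\sum_{i=1}^n\big(m(u^J_{2i-1})-m(l^J_{2i})\big),$$
where $S_J$ is a martingale sum of width $1$ and length $2n$.

If $2i-1\notin J$, then $Z^J_{2i}=Z^J_{2i-1}$, so the $i$th term is less than $\rho+\varepsilon$. There are at most $\beta$ other terms, each at most $1$. Thus
$$n(A_{\rm odd}-A_{\rm even})(q)\le2\beta+n(\rho+\varepsilon)+S_J.$$
Exchanging the roles of $u$ and $l$ bounds the negative in the same way, with another martingale sum $S_J'$. Finally, Lemma 2.1 gives $\mathbb E\max_J\max(|S_J|,|S'_J|)=O_\beta(\sqrt{n\log n})$. ∎

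## 4. Symmetrization without exchangeability

Let $F_*$ and $F^*$ be the lower and upper semicontinuous envelopes of $F$. Then
$$\delta=\max(\|F-F_*\|,\|F^*-F\|).$$

**Lemma 4.1.** *For every charge $\lambda$ on the set $K$,*
$$\Big|\int\lambda(f_a)\,dm(a)-\lambda(F)\Big|\le(\delta+\rho)\,\lambda(K).$$

*Proof.* Replacing every $f_a$ by $1-f_a$ changes the sign of the difference and preserves $\delta$ and $\rho$. So it suffices to bound the difference from above.

Let $\kappa$ be the Radon measure that agrees with $\lambda$ on $C(K)$. For Borel $B\subseteq K$ put
$$\sigma(B)=\int\Big(\int_Bf_a\,d\kappa\Big)dm(a).$$
This set function is finitely additive and $0\le\sigma\le\kappa$. It is therefore countably additive, and it has a Borel density $h$ with respect to $\kappa$.

We claim that $h\le F_*+\delta+\rho$ almost everywhere. Otherwise there are rationals $r,s$ with $s>r+\delta+\rho$, and a compact set $Z$ of positive measure on which $F_*\le r$ and $h\ge s$. Replace $Z$ by the support of $\kappa|_Z$. Then $\kappa(U\cap Z)>0$ for every clopen $U$ meeting $Z$. For any such $U$,
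$$s\,\kappa(U\cap Z)\le\sigma(U\cap Z)\le\kappa(U\cap Z)\cdot m\{a:f_a\text{ takes the value }1\text{ on }U\cap Z\}.$$
On the other hand, choosing any $q\in U\cap Z$ gives
$$m\{a:f_a\text{ takes the value }0\text{ on }U\cap Z\}\ge1-F(q)\ge1-r-\delta.$$
So for every such $U$, the function $f_a$ is nonconstant on $U\cap Z$ with probability at least $s-r-\delta>\rho$. This contradicts Lemma 3.3 and proves the claim.

Since $F_*$ is lower semicontinuous and $\kappa$ is Radon,
$$\int F_*\,d\kappa=\sup\{\lambda(g):g\in C(K),\ g\le F_*\}\le\lambda(F).$$
Therefore $\int\lambda(f_a)\,dm(a)=\int h\,d\kappa\le\lambda(F)+(\delta+\rho)\lambda(K)$. ∎

**Lemma 4.2.** *For every $I\subseteq[2n]$ with $|I|=n$,*
$$e_n\le\delta+\rho+\mathbb E\|A_I-A_{[2n]\setminus I}\|.$$

*Proof.* Fix $\varepsilon>0$. Choose $q\in K$ and $\tau\in\{\pm1\}$, as functions of $a_I=(a_i)_{i\in I}$ alone, such that
$$\tau\cdot(A_I(q)-F(q))\ge D_n(a_I)-\varepsilon.$$
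No measurability issue arises, because $m^{2n}$ integrates all bounded functions. Since $a_I$ has law $m^n$,
$$e_n-\varepsilon\le\mathbb E\|A_I-A_{[2n]\setminus I}\|+\frac1n\sum_{j\notin I}\mathbb E\big[\tau\cdot(f_{a_j}(q)-F(q))\big].$$

Fix $j\notin I$ and values of $a_1,\dots,a_{j-1}$. Define two charges on $K$ by
$$\lambda^\pm(g)=m^{2n-j}\big(1_{\tau=\pm1}\,g(q)\big),$$
where the integration is over $a_{j+1},\dots,a_{2n}$. They do not depend on $a_j$, and their masses add up to $1$. The integral of $\tau\cdot(f_{a_j}(q)-F(q))$ over $a_j,\dots,a_{2n}$ equals
$$\Big(\int\lambda^+(f_a)\,dm(a)-\lambda^+(F)\Big)-\Big(\int\lambda^-(f_a)\,dm(a)-\lambda^-(F)\Big).$$
By Lemma 4.1 this is at most $\delta+\rho$. Now integrate over $a_1,\dots,a_{j-1}$, sum over $j$, and let $\varepsilon\to0$. ∎

## 5. Proof of Theorem 1

The sequence $ne_n$ is subadditive by the triangle inequality, so $e=\lim e_n$ exists.

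**Upper bounds.** Lemma 4.2, with $I$ the set of odd indices, and Lemma 3.4 give $e\le\delta+2\rho$. Lemma 3.4 also gives the upper bound in (c).

For (b) we use the standard consequence of Dudley's chaining bound [Ve, §8.3]. If $\mathcal A\subseteq\{0,1\}^n$ is nonempty and has VC-dimension at most $d$, where $d\ge1$, then
$$\mathrm{Avg}_{s\in\{\pm1\}^n}\max_{v\in\mathcal A}\Big|\sum_is_iv_i\Big|\le C_0\sqrt{dn}$$
for an absolute constant $C_0$.

In the situation of (b) we have $\rho=0$. Average Lemma 4.2 over the $2^n$ sets $I$ that contain exactly one element of each pair $\{2i-1,2i\}$. Finite averages commute with $\mathbb E$, so
$$e_n\le\delta+\frac1n\,\mathbb E\,\mathrm{Avg}_s\Big\|\sum_is_i(f_{a_{2i-1}}-f_{a_{2i}})\Big\|\le\delta+2C_0\sqrt{d/n}.$$

**The bound $e_n\ge\delta$.** Fix $q\in K$. The function $A=\frac1n\sum_i f_{a_i}$ is constant near $q$. Hence $D_n\ge F^*(q)-A(q)$ and $D_n\ge A(q)-F_*(q)$. Integrate, using $\mathbb EA(q)=F(q)$, and take the supremum over $q$.

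**Lower bounds involving $\rho$.** Let $V(\bar a)$ be the largest size of a set $S\subseteq[n]$ such that $a_S$ is shattered. Let $\nu\le m$ be shattered, of mass $c$. Expand $m^n=(\nu+(m-\nu))^n$ by multilinearity. The term with $\nu$ exactly in the positions $S$ has mass $c^{|S|}(1-c)^{n-|S|}$, and it vanishes on the event that $a_S$ is not shattered. So $\mathbb EV\ge cn$, and therefore
$$\mathbb EV\ge\rho n.$$
Since $\log_2N\ge V$, this completes the proof of (c).

Next fix $\bar a$ and a shattered subtuple $a_S$ of size $V(\bar a)$. For $s\in\{\pm1\}^n$ choose $q$, depending only on $s|_S$, such that for $i\in S$ we have $f_{a_i}(q)=1$ exactly when $s_i=1$. The average over $s$ of $\sum_{i\le n}s_if_{a_i}(q)$ is $V(\bar a)/2$. Hence
$$\mathrm{Avg}_s\,\mathbb E\Big\|\sum_is_if_{a_i}\Big\|\ge\rho n/2.$$
If $s$ has $k$ positive entries, then
$$\mathbb E\Big\|\sum_is_if_{a_i}\Big\|\le ke_k+(n-k)e_{n-k}+\Big|\sum_is_i\Big|,$$
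where $e_0=0$. For each $\varepsilon>0$ there is $C_\varepsilon$ with $ke_k\le k(e+\varepsilon)+C_\varepsilon$ for all $k$. Thus $\rho n/2\le n(e+\varepsilon)+2C_\varepsilon+\sqrt n$, which gives $\rho/2\le e$.

**Concentration.** This is McDiarmid's argument. Let $G_i(a_1,\dots,a_i)$ be obtained from $D_n$ by integrating out the later variables. Changing one coordinate changes $D_n$ by at most $1/n$. So $D_n-e_n=\sum_i(G_i-G_{i-1})$ is a martingale sum of width $1/n$. Lemma 2.1 and Markov's inequality give (d).

**Optimality.** In both examples below, $K$ is a closed family of subsets of $X$, $f_a(S)=1_S(a)$, and $F$ is constant. They are realized by the formula $x\in y$ in the two-sorted structure $M=(X,K,\in)$. Since $K$ is closed, parameters from $\mathcal U$ define no further subsets of $X$. In particular $\delta=0$.

*An example with $e=\rho/2$.* Let $X=\bigsqcup_{\ell\geq1} X_\ell$ with $|X_\ell|=2\ell$. Let $K$ consist of the sets that meet each $X_\ell$ in exactly $\ell$ points. Let $m$ be a nonprincipal ultralimit of the uniform measures on the $X_\ell$. Then $F\equiv1/2$, so $e\le1/2$. Almost surely the sample points lie in distinct sets $X_\ell$, and are therefore shattered. So $\rho=1$ and $e=1/2$.

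*An example with $e=2\rho$.* Let $X=X'\sqcup X''$, where
$$X'=\{(\ell,W):\ell\ge1,\ W\subseteq\{0,1\}^\ell,\ |W|\le\ell\},\qquad X''=\bigcup_{\ell\ge1}\{0,1\}^\ell.$$
In both cases call $\ell$ the *level*. For $Y\subseteq\{0,1\}^{\mathbb N}$, write $Y|\ell$ for the set of initial segments of length $\ell$ of members of $Y$.

If $1\le|Y|\le k$, let $S_{k,Y}$ consist of the following points, for all $\ell\ge k$: the words in $Y|\ell$, and the pairs $(\ell,W)$ with $Y|\ell\not\subseteq W$. Let $K$ consist of these sets and $\emptyset$. For fixed $k$ the sets $S_{k,Y}$ form a continuous image of $(\{0,1\}^{\mathbb N})^k$, and they tend to $\emptyset$ as $k\to\infty$. So $K$ is closed.

Let $m'$ be an ultrafilter on $X'$ containing $\{(\ell,W):\ell\ge k,\ z|\ell\in W\}$ for all $k$ and all $z\in\{0,1\}^{\mathbb N}$. Let $m''$ be a nonprincipal ultralimit of the uniform measures on $\{0,1\}^\ell$. Put $m=(m'+m'')/2$. Then $F\equiv0$.

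Almost surely, every level $\ell$ in a sample of size $n$ satisfies $\ell>n$ and $\ell2^{-\ell}<1/n$. There is then a sequence $z$ with $z|\ell\notin W$ for every sampled pair $(\ell,W)$. Let $Y$ consist of $z$ and one extension of each sampled word. The set $S_{n+1,Y}$ contains the whole sample, so $e=1$.

Now consider triples $((\ell,W),(\ell',W'),w)\in X'\times X'\times X''$ with $\ell\le\ell'\le|w|$ and $w|\ell'\notin W'$. None of them admits the pattern $(1,0,1)$. Indeed, if $S_{k,Y}$ contains the first point and omits the second, then $k\le\ell'$ and $Y|\ell'\subseteq W'$, so $w\notin S_{k,Y}$.

For any charge $\nu\le m$, these triples have $\nu^3$-measure $\nu(X')^2\nu(X'')$. This is because $\nu$ vanishes on finite sets and $\nu\{w:w|\ell'\in W'\}\le\ell'2^{-\ell'}$. So a shattered $\nu$ vanishes on $X'$ or on $X''$, and $\rho\le1/2$. By (a), $\rho=1/2$ and $e=2\rho$. ∎

## 6. Proofs of the corollaries

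We first check that formulas $\chi_n$ as in the definition of fim via $m$ exist for a given formula if and only if $e_n\to0$ for that formula.

If they exist, then clearly $e_n\to0$. Conversely, suppose $e_n\to0$. Then $\delta=0$, so $F$ is a uniform limit of locally constant functions. Hence $D_n$, now considered on tuples from $\mathcal U$, defines a continuous function on $S_{x_1\dots x_n}(M)$. Put $t_n=\sqrt{e_n}+1/n$, and choose a clopen set $\chi_n$ with
$$\{D_n\le t_n\}\subseteq\chi_n\subseteq\{D_n<2t_n\}.$$
Markov's inequality gives $m^n(\chi_n)\ge1-e_n/t_n\to1$.

*Proof of Corollary 2.* By this observation and Theorem 1(a), the measure is fim via $m$ if and only if $\delta_\theta=\rho_\theta=0$ for all $\theta\in\Delta_\varphi$. The vanishing of all $\delta_\theta$ is definability over $M$. If $\theta$ is a Boolean combination of $k$ formulas $\varphi(x;y_i)$, then its pattern count is at most the $k$th power of that of $\varphi$. Theorem 1(c) then gives $\rho_\theta\le k\rho_\varphi$. So all $\rho_\theta$ vanish exactly when $\rho_\varphi$ does. ∎

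We use the convention $\mu^{(n)}=\mu_{x_n}\otimes\mu^{(n-1)}_{x_1\dots x_{n-1}}$. The opposite convention gives the same Corollary 3, because $D_n$, $\mathrm{Sh}_n$ and $B^n$ are symmetric. We evaluate functions on type spaces at tuples from $M$ through their types.

**Lemma 6.1.** *Suppose $m$ induces an $M$-definable global measure $\mu$. Let $\nu\le m$ be a charge. Let $h:S_x(M)\to[0,1]$ be a Borel density, with respect to $\mu|_M$, of the measure that $\nu$ induces on $S_x(M)$. Then, for every continuous $G$ on $S_{x_1\dots x_n}(M)$,*
$$\nu^n(G)=\int G\,\prod_ih(x_i)\,d\mu^{(n)}.$$

*Proof.* By definability, integrating out the last variable against $m$ turns a continuous function on $S_{x_1\dots x_n}(M)$ into a continuous function on $S_{x_1\dots x_{n-1}}(M)$. The latter is the fibre function that defines the Morley product. By induction, $m^n(G)=\int G\,d\mu^{(n)}$.

Now assume $\|G\|\le1$, and choose a locally constant $v:S_x(M)\to[0,1]$ with $\|v-h\|_{L^1(\mu)}<\varepsilon$. The charges $\nu$ and $vm$ differ by at most $\varepsilon$ on continuous functions of norm at most $1$. Integrating out the last variable against $vm$ preserves continuity and does not increase the norm. So, by induction,
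$$|\nu^n(G)-(vm)^n(G)|\le n\varepsilon.$$
By the first paragraph, $(vm)^n(G)=\int G\prod_i v(x_i)\,d\mu^{(n)}$. This is within $n\varepsilon$ of the required integral, since each marginal of $\mu^{(n)}$ is $\mu$. Let $\varepsilon\to0$. ∎

*Proof of Corollary 3.* Both conditions imply dfs. So assume $\mu$ is dfs over $M$, and choose a mean $m$ inducing it. By Lemma 6.1, $m^n$ and $\mu^{(n)}$ agree on $\mathcal L(M)$-formulas. By Theorem 1(a), $\mu$ is therefore fim if and only if $\rho_\varphi(m)=0$ for every $\varphi$.

Suppose $0\ne\nu\le m$ is shattered for $\varphi$, with density $h$. Then $B=\{h>0\}$ has positive measure, and Lemma 6.1 gives $\mu^{(n)}(B^n\setminus\mathrm{Sh}_n)=0$ for all $n$. So $\mu$ is not generically NIP.

Conversely, suppose $\varphi$ and $B$ witness that $\mu$ is not generically NIP. Choose clopen sets $B_k$ with $\mu(B_k\triangle B)\to0$. The charges $1_{B_k}m$ converge in norm to a charge $\nu\le m$ with density $1_B$. By Lemma 6.1, $\nu$ is shattered. So $\rho_\varphi(m)\ge\mu(B)>0$. ∎

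## 7. Proof of Theorem 4

### A family of supersimple theories

Work either with graphs or with tournaments, with relation $R$, and write $R(A,b)=\{a\in A:R(a,b)\}$. In both cases, the relations between a set $A$ and a new point $b$ are determined by $R(A,b)$, which may be any subset of $A$.

Let $P=\bigsqcup_{n\ge1}P_n$ be such a structure, with each $P_n$ finite and nonempty. Let $\mathcal F_n\subseteq\mathcal P(P_n)$ be a family that shatters every subset of $P_n$ of size at most $n$. Call an extension of $P$ *admissible* if
$$R(P_n,b)\in\mathcal F_n\quad\text{whenever }b\notin P_{\le n}.$$
Assume that $P$ itself is admissible, and name its elements by constants.

**Lemma 7.1.** *There is a complete theory of admissible structures that has quantifier elimination, is supersimple of SU-rank $1$, and has the following property.*

$(*)$ *For all small $A_0\subseteq A\subseteq\mathcal U\setminus P$ and all choices of $S_n\in\mathcal F_n$, there is $b\notin A\cup P$ with $R(A,b)=A_0$ and $R(P_n,b)=S_n$ for all $n$.*

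*Proof.* Admissibility is first-order. For each $k\geq1$, each $I\subseteq[k]$, and each choice of $S_n\in\mathcal F_n$ for $n\le k$, add the axiom:

> For all distinct $x_1,\dots,x_k\notin P_{\le k}$, there is $y\notin P_{\le k}\cup\{x_1,\dots,x_k\}$ such that $R(P_n,y)=S_n$ for $n\le k$, and $R(x_i,y)$ holds exactly for $i\in I$.

Any instance can be met by adding one point to an admissible structure. Indeed, for $n>k$ the instance prescribes the relations to at most $k$ points of $P_n$, and $\mathcal F_n$ shatters those points. A union of a chain therefore gives a model.

By compactness, $(*)$ holds in $\mathcal U$, and it holds for finite $A$ in every $\aleph_0$-saturated model. So the isomorphisms between substructures of the form $P\cup A$, with $A$ finite, form a back-and-forth system between any two $\aleph_0$-saturated models. This gives completeness and quantifier elimination.

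Declare $A$ independent from $B$ over $C$ when $A\cap B\subseteq C\cup P$. Invariance, symmetry, transitivity, finite character and local character are immediate. Extension follows from $(*)$.

For the independence theorem over $M$, let $A\cap B\subseteq M$, and take independent extensions to $MA$ and to $MB$ of one type over $M$. They prescribe no conflicting relations. Since $P\subseteq M$, their union describes an admissible extension of $MAB$, which is realized by $(*)$.

By the Kim–Pillay theorem [KP], the theory is simple and this relation is nonforking. A $1$-type can fork only by becoming algebraic, so the SU-rank is $1$. ∎

In the first two examples, $P$ is a graph without edges and $\emptyset\in\mathcal F_n$. The formulas $x\ne b$ and $\neg R(x,b)$, for $b\in\mathcal U$, then determine a complete $\emptyset$-definable global type $p$.

### (1) Fam but not fim

Let $|P_n|=n^2$, and let $\mathcal F_n$ consist of the subsets of size at most $n$. For every $b\in\mathcal U$, both $R(x,b)$ and $x=b$ have measure at most $1/n$ under $\mathrm{Av}(P_n)$. By quantifier elimination, $p$ is fam over every model.

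A Morley sequence of $p$ consists of distinct points outside $P$. By $(*)$, it is shattered by $R$. So $p$ is not fim, by Corollary 3.

### (2) Dfs but not fam

Let $P_n$ be the set of $n$-element subsets of $[2n]$. A *star* is a set $\{a\in P_n:i\in a\}$ with $i\in[2n]$. Let $\mathcal F_n$ consist of the sets that differ in at most $n$ points from $\emptyset$ or from a star.

Given $b_1,\dots,b_k\in\mathcal U$ and $n\geq k$, at least $\binom{2n-k}{n}-k(n+1)$ points of $P_n$ are distinct from, and nonadjacent to, all the $b_j$. This number is positive for large $n$. So $p$ is finitely satisfiable in $P$, and hence dfs over every model.

Now let $\bar a$ be any finite tuple from $\mathcal U$. Each point of $P_n$ lies in half of the stars. So some star $S_n$ contains at least half of the entries of $\bar a$ that lie in $P_n$, counted with multiplicity. By $(*)$ there is $b$ with $R(P_n,b)=S_n$ for all $n$, adjacent to all entries of $\bar a$ outside $P$. Then $\mathrm{Av}(\bar a)(R(x,b))\ge1/2$, although $\neg R(x,b)\in p$. So $p$ is not fam over any model.

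### (3) A dfs measure that does not commute with itself

Here we use tournaments. Put
$$\Omega_n=[2^n],\qquad P_n=\Omega_n^{\,n}\times\prod_{j<n}\Omega_j.$$
For $i\in\Omega_n$, let
$$Q_{n,i}=\{(s,t)\in P_n:i\text{ does not occur in }s\}.$$
Let $\mathcal F_n$ consist of the sets that differ in at most $n$ points from some $Q_{n,i}$. For $b=(s,t)\in P_\ell$ and $n<\ell$, set $R(P_n,b)=Q_{n,t_n}$. Orient each $P_n$ arbitrarily. Then $P$ is admissible.

For $t\in\prod_n\Omega_n$, let $p_t$ be the complete global type given by the conditions:

- $x\neq b$ for all $b\in\mathcal U$;
- $R(P_n,x)=Q_{n,t_n}$ for all $n$;
- $R(b,x)$ for all $b\in\mathcal U\setminus P$.

Whether a given formula belongs to $p_t$ depends on finitely many coordinates of $t$. So we may define $\mu=\int p_t\,dt$, using the product of the uniform measures on the $\Omega_n$.

*Finite satisfiability.* It suffices to show that each $p_t$ is finitely satisfiable in $P$. Consider the conditions involving $P_{\le r}$ and $b_1,\dots,b_k\notin P$. Take $n\ge\max(k,r+2)$ with $2^{n-1}>kn$. Each set $R(P_n,b_j)$ differs in at most $n$ points from some $Q_{n,i_j}$. Choose $s\in\Omega_n^{\,n}$ in which $i_1,\dots,i_k$ all occur.

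There are at least $2^{n-1}$ points $(s,t')\in P_n$ such that $t'$ agrees with $t$ in the first $r$ coordinates. None of them lies in any $Q_{n,i_j}$. So one of them, say $a$, lies outside all the sets $R(P_n,b_j)$. Then $R(b_j,a)$ holds for all $j$, and $a$ satisfies the given conditions.

*Definability.* We have $\mu(x=b)=0$ for all $b$, and
$$\mu(R(x,b))=0\quad(b\notin P),\qquad\mu(R(x,b))\le n2^{-n}\quad(b\in P_n).$$
Consider a quantifier-free formula $\theta(x,b_1,\dots,b_k)$, counting any constants among the parameters. Replace each $x=b_j$ by "false". For each $b_j\notin P_{\le r}$, replace $R(x,b_j)$ by "false" and $R(b_j,x)$ by "true". This changes the measure by at most $kr2^{-r}$.

The new measure depends only on the quantifier-free $\{R\}$-type of $\bar b$ over the finite set $P_{\le r}$. So $\bar b\mapsto\mu(\theta(x,\bar b))$ is a uniform limit of finite-valued $\emptyset$-definable functions. Hence $\mu$ is dfs over every model.

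*Failure of commutation.* The countably many types realized in $P$ form a $\mu$-null set. For $b\notin P$ we have $\mu(R(b,x))=1$ and $\mu(R(x,b))=0$. Therefore
$$(\mu_x\otimes\mu_y)(R(y,x))=1,\qquad(\mu_y\otimes\mu_x)(R(y,x))=0.$$
This completes the proof of Theorem 4. ∎
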